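\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Pos}{\mathcal P}

\begin{document}

\title{Higher rank Clifford indices of curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to an error of lower order, the infimum of the higher rank Clifford indices of a smooth curve on a complex Enriques surface. It is the smaller of two lattice invariants of the class of the curve. Unless these invariants are close to each other, comparing them decides whether the curve satisfies Mercat's conjecture in all ranks. Both outcomes occur.
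\end{abstract}

\maketitle

\section{Introduction}

The Clifford index of a smooth irreducible complex curve $C$ of genus $g\geq 4$ is the first term of a sequence of invariants, one for each rank. For a vector bundle $\E$ of slope $\mu(\E)$ on $C$ put
\[ \gamma(\E)=\mu(\E)-\frac{2h^0(\E)}{\rk\E}+2 . \]
Following Lange and Newstead \cite{ln}, one defines
\[ \Cliff_n C=\min\{\gamma(\E) : \E \text{ semistable of rank } n,\ h^0(\E)\geq 2n,\ \mu(\E)\leq g-1\}. \]
Then $\Cliff_1C=\Cliff C$ and $0\leq \Cliff_nC\leq\Cliff C$. Mercat's conjecture \cite{me}, as formulated in \cite{ln}, asserts that $\Cliff_nC=\Cliff C$ for every $n$.

The equality holds in all ranks when $\Cliff C\leq 2$ \cite{me,ln} and for smooth plane curves \cite{fl}. In rank two it holds for the general curve \cite{bf}. It is not always true \cite{fo,lmn}: for curves generating the Picard group of a $K3$ surface, Feyzbakhsh and Li \cite{fl} computed $\Cliff_nC$ for $2\leq n\leq\sqrt g$, and it can be far below $\Cliff C$. The problem is therefore to tell which curves satisfy the conjecture, and to measure the failure for the others.

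We study this problem for curves on an Enriques surface $S$. Let $\Pos\subset\Num(S)_{\mathbb R}$ be the component of the set of classes of positive square that contains the ample classes. For $H\in\Pos$ one has the function of Cossec and Dolgachev \cite{cd}
\[ \phi(H)=\min\{E.H : E>0,\ E^2=0\}. \]
It governs the case $n=1$, which was settled by Knutsen and Lopez. By \cite[Cor.~1.5 and 1.6]{kl1} and \cite[Thm.~1.1]{kl2}, every smooth curve $C\subset S$ with $C^2>10$ satisfies
\begin{equation}\label{eq:kl}
2\phi(C)-6\leq\Cliff C\leq 2\phi(C)-2 .
\end{equation}
We know of no published result of this kind in higher rank.

A second function is needed there. Call $D\in\Num(S)$ \emph{nodal} if it is congruent modulo $2\Num(S)$ to the class of an effective divisor $R$ with $R^2=-2$ and $|R+K_S|=\emptyset$. There are no such classes if $S$ is unnodal, that is, contains no smooth rational curve. Given an integer $r\geq1$ and $D\in\Num(S)\cap\Pos$, call $(r,D)$ \emph{admissible} if either $D^2\geq 3r^2-1$, or $D^2=3r^2-2$ and $D$ is nodal. Set
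\[ \psi(H)=\inf\Big\{\frac{D.H}{r} : (r,D)\text{ admissible}\Big\}. \]
We will see that $\sqrt{2H^2}\leq\psi(H)\leq\sqrt{3H^2}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a smooth irreducible curve on an Enriques surface, with $C^2>0$ and $\phi(C)\geq3$. Then
\begin{itemize}
\item[(a)] $\Cliff_nC\geq\min\{2\phi(C)-2,\ \psi(C)-120\}$ for every $n\geq1$;
\item[(b)] $\inf_n\Cliff_nC\leq\min\{2\phi(C)-2,\ \psi(C)+c\sqrt{\psi(C)}\}$, where $c$ is an absolute constant.
\end{itemize}
\end{thm}

Neither the surface nor the curve is assumed to be general. The curves with $\phi(C)\leq2$ have Clifford index at most $2$, so they are covered by the results quoted above. As soon as $\psi(C)$ exceeds $2\phi(C)$ by a fixed amount, the theorem and the inequality $\Cliff_nC\leq\Cliff C\leq2\phi(C)-2$ give all the indices exactly.

\begin{cor}\label{cor:exact}
Let $C$ be as in Theorem \ref{thm:main}. If $\psi(C)\geq2\phi(C)+118$, for instance if $C^2\geq2(\phi(C)+59)^2$, then
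\[ \Cliff_nC=\Cliff C=2\phi(C)-2\quad\text{for all }n\geq1 . \]
\end{cor}

Both $\phi$ and $\psi$ are homogeneous of degree one. Combining the theorem with \eqref{eq:kl}, we therefore obtain a dichotomy for the multiples of a polarization.

\begin{cor}\label{cor:asym}
Let $H$ be an ample divisor on an Enriques surface and, for $k\gg0$, let $C_k\in|kH|$ be any smooth curve. Then
\[ \lim_{k\to\infty}\frac1k\inf_n\Cliff_nC_k=\min\{2\phi(H),\psi(H)\}. \]
Moreover, for $k\gg0$:
\begin{itemize}
\item[(i)] if $\psi(H)>2\phi(H)$, for instance if $H^2>2\phi(H)^2$, then $C_k$ satisfies Mercat's conjecture in every rank;
\item[(ii)] if $\psi(H)<2\phi(H)$, for instance if $3H^2<4\phi(H)^2$, then $C_k$ violates it, by an amount that grows linearly with $k$.
\end{itemize}
\end{cor}

When $\psi(H)=2\phi(H)$ we do not decide the conjecture; we only show that it holds up to a bounded error. We have not tried to optimize the constant $120$ or the error term in (b).

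The limit in Corollary \ref{cor:asym} can be irrational. Unlike its analogue in rank one, it can also jump when the polarized surface is deformed. For a Fano polarization it equals $\sqrt{30}$ on an unnodal surface and $5$ on a Reye congruence, whereas $\frac1k\Cliff C_k$ tends to $6$ in both cases.

Let us describe the method. To a globally generated bundle on $C$ we attach, as in \cite{la}, the kernel $\N$ of the evaluation map on $S$. We bound the slopes of the subsheaves and quotients of $\N$, and Bogomolov's inequality then bounds the degree of the bundle. This use of Harder--Narasimhan filtrations is close in spirit to \cite{fl}, where tilt stability is used instead. The difficulty on an Enriques surface is that the Picard number is ten and that the bounds must not depend on the rank. We obtain them from a sharp estimate for the number of sections of a sheaf of small slope on $S$. To prove it we remove destabilizing pieces until a sheaf and its kernel are both stable, and we kill $H^1$ by a universal extension, in the manner of Mukai \cite{mu}. To reach the exact value $2\phi(C)-2$ we measure slopes with respect to $C-4E$, where $E$ computes $\phi(C)$.

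Section \ref{sec:prel} contains the lattice theory. The estimate on the surface is proved in Section \ref{sec:surface}. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:curve} and \ref{sec:restr}, and Fano polarizations are treated in Section \ref{sec:fano}.

\section{Preliminary results}\label{sec:prel}

Throughout, $S$ is a complex Enriques surface. We use the following facts from \cite{cd}. The lattice $\Num(S)$ is even and unimodular of signature $(1,9)$, and its nonzero classes in $\overline\Pos$ are effective. For $H\in\Pos$ one has $\phi(H)^2\leq H^2$. If $H$ is nef, then $\phi(H)=E.H$ for some primitive nef $E$ with $E^2=0$, and $|2E|$ is a base-point free elliptic pencil.

Projecting to the negative definite space $H^\perp$ one finds
\begin{equation}\label{eq:hodge}
(A.B)\,H^2\leq2(A.H)(B.H)\qquad\text{for } A,B\in\overline\Pos,\ H\in\Pos .
\end{equation}
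We write
\[ \sigma(H)=\min\{2\phi(H),\psi(H)\}. \]

\begin{lemma}\label{lem:psi}
The functions $\phi$ and $\psi$ are continuous on $\Pos$, and
\[ \sqrt{2H^2}\leq\psi(H)\leq\sqrt{3H^2},\qquad \psi(H)\geq\min\Big\{2\phi(H),\sqrt{\tfrac52H^2}\Big\}. \]
\end{lemma}

\begin{proof}
Given $\epsilon>0$, the classes $(1+\epsilon)H-H'$ and $H'-(1-\epsilon)H$ lie in $\Pos$ for $H'$ near $H$. Hence $|D.H'-D.H|\leq\epsilon D.H$ for all $D\in\overline\Pos$, which gives continuity.

For the upper bound we may assume that $H$ is rational. Take for $D$ a large integral multiple of $H$, and $r=\lfloor\sqrt{D^2/3}\rfloor$.

Now let $(r,D)$ be admissible. If $r\geq2$ then $D^2\geq\frac52r^2$, and if $r=1$ then $D^2\geq2$. By the Hodge index theorem it only remains to see that $D.H\geq2\phi(H)$ when $r=1$. Choose $E>0$ with $E^2=0$ and $E.D\leq\lfloor\sqrt{D^2}\rfloor$. Then $D-E$ is a nonzero class in $\overline\Pos$ of smaller square. Repeating this, we write $D$ as a sum of at least two effective isotropic classes.
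\end{proof}

For a coherent sheaf $\F$ on $S$ we put $s(\F)=2\chi(\F)-\rk\F$. Riemann--Roch reads
\begin{equation}\label{eq:rr}
\chi(\F)=\rk\F+\ch_2(\F),\qquad \chi(\F,\F)=\rk\F\cdot s(\F)-c_1(\F)^2 .
\end{equation}

\begin{defn}
Let $r,s$ be integers and $D\in\Num(S)$. The triple $(r,s,D)$ is \emph{allowed} if either $rs\leq D^2+1$, or $rs=D^2+2$, both $r$ and $s$ are even, and $D$ is nodal.
\end{defn}

This condition is symmetric in $r$ and $s$ and does not depend on the sign of $D$. If $r>0$, it is preserved when $s$ decreases. For $r\geq1$ and $D\in\Pos$, the pair $(r,D)$ is admissible if and only if $(r,3r,D)$ is allowed.

We need the existence theorem for stable sheaves, due in this generality to Yoshioka \cite[Thm.~1.1]{yo}; the case $rs=D^2+2$ goes back to Kim \cite{ki}. The statement in \cite{yo} distinguishes the two determinants with a given numerical class, which we will not have to do.

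\begin{thm}[Yoshioka]\label{thm:yo}
Let $(r,D,\chi)\in\mathbb Z\oplus\Num(S)\oplus\mathbb Z$ be primitive, with $r>0$. Let $H$ be an ample class outside a locally finite union of hyperplanes depending on $(r,D,\chi)$. There is a Gieseker $H$-stable sheaf with rank $r$, first Chern class $D$ and Euler characteristic $\chi$ if and only if $(r,2\chi-r,D)$ is allowed.
\end{thm}

From now on, stability on $S$ means slope stability with respect to an ample $\mathbb Q$-divisor $H$. Degrees $\deg\F=c_1(\F).H$ and slopes are computed with $H$. We denote by $\mu_{\max}$ and $\mu_{\min}$ the extreme slopes of the Harder--Narasimhan filtration.

\begin{lemma}\label{lem:stable}
If $\F$ is a stable torsion free sheaf, then $(\rk\F,s(\F),c_1(\F))$ is allowed.
\end{lemma}

\begin{proof}
Stability and Serre duality give $\chi(\F,\F)\leq2$. By \eqref{eq:rr} only the case of equality needs an argument. In that case the invariants of $\F$ are primitive. As $\F$ remains stable for polarizations near $H$, Theorem \ref{thm:yo} applies.
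\end{proof}

\begin{lemma}\label{lem:lattice}
Let $H\in\Pos$ and let $(r,s,D)$ be allowed, with $r,s\geq1$ and $D.H>0$.
\begin{itemize}
\item[(i)] If $s\geq3r$, then $D.H\geq r\,\psi(H)$.
\item[(ii)] If $r/3\leq s\leq3r$, then $D.H\geq\frac14(r+s)\,\sigma(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $D\in\overline\Pos$. In (i) the pair $(r,D)$ is admissible, so there is nothing to prove.

For (ii) we may assume $r\leq s<3r$, by symmetry and (i). If $D^2\geq\frac3{16}(r+s)^2$, then $D.H\geq\frac14(r+s)\sqrt{3H^2}$ by the Hodge index theorem, and we conclude by Lemma \ref{lem:psi}. Otherwise
\[ 0<\frac{(3r-s)(3s-r)}{16}=rs-\frac3{16}(r+s)^2<rs-D^2\leq2 . \]
Thus $rs$ equals $D^2+1$ or $D^2+2$, and in both cases $r\equiv s\pmod 2$. Therefore $j=3r-s$ satisfies $2\leq j\leq2r$ and $j(8r-3j)<32$. By concavity $j(8r-3j)\geq\min\{16r-12,4r^2\}$, so $r\leq2$. The remaining possibilities are
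\[ (r,s,D^2)=(1,1,0),\ (2,2,2),\ (2,4,6). \]
In the first case $D.H\geq\phi(H)$. In the second, $(1,D)$ is admissible and $D.H\geq\psi(H)$. In the third, choose $E>0$ with $E^2=0$ and $E.D\leq2$. Then $(1,D-E)$ is admissible, and $D.H\geq\phi(H)+\psi(H)\geq\frac32\sigma(H)$.
\end{proof}

\section{Sheaves of small slope on the surface}\label{sec:surface}

In this section $H$ is an ample $\mathbb Q$-divisor, and we omit it from $\phi,\psi,\sigma$.

\begin{defn}
A \emph{presentation} is an exact sequence
\[ 0\longrightarrow\N\longrightarrow\V\longrightarrow\F\longrightarrow0 \]
in which $\V$ is a direct sum of copies of $\OO_S$ and $\omega_S$, and $\F$ is torsion free of positive degree. It is \emph{untwisted} if $\V$ is trivial, and \emph{stable} if both $\F$ and $\N$ are stable. For $a,b>0$, it is \emph{of type $(a,b)$} if $\mu_{\max}(\F)<a$ and $\mu_{\min}(\N)>-b$.
\end{defn}

Since $\V$ is polystable of slope zero, a stable sheaf of degree zero that is a saturated subsheaf or a torsion free quotient of $\V$ is a direct summand, isomorphic to $\OO_S$ or $\omega_S$.

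\begin{lemma}\label{lem:reduce}
If there is a presentation of type $(a,b)$, then there is a stable one of type $(a,b)$. The same holds for untwisted presentations.
\end{lemma}

\begin{proof}
Among the presentations in question choose one with $\deg\F$ minimal and, subject to this, with $\rk\V$ minimal. The operations below preserve the property of being untwisted.

Suppose that $\N$ is not stable, and let $\N_1\subsetneq\N$ be a saturated stable subsheaf of maximal slope. If $\deg\N_1=0$, we can divide $\N$ and $\V$ by the summand $\N_1$, which lowers $\rk\V$. If $\deg\N_1<0$, then $\V/\N_1$ is an extension of $\F$ by the torsion free sheaf $\N/\N_1$, all of whose slopes are negative. So $\N_1\to\V\to\V/\N_1$ is a presentation of type $(a,b)$ and of smaller degree. Both conclusions contradict our choice.

Suppose that $\F$ is not stable. Let $\F_2$ be a stable torsion free quotient of minimal slope, with kernel $\F_1\neq0$. If $\deg\F_2=0$, then $\F_2$ is a summand of $\V$, and $\N\to\ker(\V\to\F_2)\to\F_1$ has the same degree and smaller rank. If $\deg\F_2>0$, then all slopes of $\F_1$ are positive. The kernel of $\V\to\F_2$ is an extension of $\F_1$ by $\N$, so we get a presentation of $\F_2$ of type $(a,b)$ and of smaller degree. Again this is impossible.
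\end{proof}

\begin{lemma}\label{lem:third}
There is no presentation of type $(\sigma/3,\psi)$.
\end{lemma}

\begin{proof}
Otherwise there is a stable one, by Lemma \ref{lem:reduce}. Put $r=\rk\F$, $m=\rk\N$ and $D=c_1(\F)$, so that
\begin{equation}\label{eq:third}
0<D.H<\min\{r\sigma/3,\ m\psi\}.
\end{equation}
We have $s(\F)+s(\N)=s(\V)=r+m$. Hence $s(\F)\geq m$ or $s(\N)\geq r$, and in either case $(r,m,D)$ is allowed by Lemma \ref{lem:stable}.

Now apply Lemma \ref{lem:lattice}. If $r\geq3m$, then $D.H\geq m\psi$. If $m\geq3r$, then $D.H\geq r\psi$. In the remaining case $D.H\geq\frac14(r+m)\sigma\geq r\sigma/3$. Each of these contradicts \eqref{eq:third}.
\end{proof}

\begin{prop}\label{prop:surface}
Let $t$ and $a$ be real numbers such that either
\begin{itemize}
\item[(I)] $t\geq2$ and $a=\min\{t\phi(H),\psi(H)\}$, or
\item[(II)] $t\geq52$ and $a=\frac{17}4\phi(H)$.
\end{itemize}
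Then every globally generated torsion free sheaf $\F$ with $\mu_{\max}(\F)<a$ satisfies
\[ h^0(\F)\leq\rk\F+\frac{t-1}{a}\deg\F . \]
\end{prop}

\begin{proof}
\textbf{Case (I).} We have $\sigma\leq a\leq t\sigma/2$. Define $b$ by
\[ \frac1a+\frac1b=\frac2\sigma . \]
Then $0<b\leq a\leq\psi$ and $1/b\leq(t-1)/a$. So it is enough to prove that $h^0(\F)-\rk\F\leq\deg\F/b$.

If this fails, the kernel of $H^0(\F)\otimes\OO_S\to\F$ is nonzero and has slope greater than $-b$. It has no sections, so all its slopes are negative. Its maximal destabilizing subsheaf therefore defines an untwisted presentation of type $(a,b)$. By Lemma \ref{lem:reduce} there is a stable untwisted presentation of this type, which we denote again by $\N\to\V\to\F$. As $H^0(\N)=0$,
\begin{equation}\label{eq:many}
h^0(\F)\geq\rk\F+\rk\N>\Big(\frac1a+\frac1b\Big)\deg\F=\frac2\sigma\deg\F .
\end{equation}

Since $\operatorname{Ext}^1(\F,\omega_S)=H^1(\F)^*$, there is a universal extension
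\[ 0\longrightarrow H^1(\F)\otimes\omega_S\longrightarrow\F'\longrightarrow\F\longrightarrow0, \]
for which the coboundary $H^1(\F)\to H^1(\F)\otimes H^2(\omega_S)$ is an isomorphism. We have $H^0(\omega_S)=H^1(\omega_S)=0$, and $H^2(\F)=0$ because $\F$ is stable of positive slope. It follows that
\[ H^1(\F')=H^2(\F')=0,\qquad\chi(\F')=h^0(\F). \]
The sheaf $\F'$ is torsion free, with $\deg\F'=\deg\F$ and $\mu_{\max}(\F')<a\leq\psi$.

We claim that $\mu_{\min}(\F')\geq\sigma/3$. The map $\V\to\F$ lifts to $\F'$. This gives a surjection from $\V'=\V\oplus(H^1(\F)\otimes\omega_S)$ onto $\F'$, with kernel isomorphic to $\N$. Let $\G$ be a stable torsion free quotient of $\F'$ of minimal slope. There is no nonzero map $\F'\to\omega_S$, as $H^2(\F')=0$. There is none from $\F'$ to $\OO_S$ either, since there is none from $\F$ or from $\omega_S$. Thus $\deg\G>0$. The kernel of $\V'\to\G$ contains $\N$, and the quotient is zero or has only positive slopes. So the minimal slope of this kernel is greater than $-b\geq-\psi$. Lemma \ref{lem:third} now gives $\mu(\G)\geq\sigma/3$, as claimed.

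Consequently $\F'$ has a filtration with stable torsion free factors $\G_i$ such that $\sigma/3\leq\mu(\G_i)<\psi$. Put $r_i=\rk\G_i$ and $s_i=s(\G_i)$. Lemmas \ref{lem:stable} and \ref{lem:lattice}(i) show that $s_i<3r_i$. We deduce that
\[ \chi(\G_i)=\frac{r_i+s_i}2\leq\frac2\sigma\deg\G_i . \]
Indeed, this is Lemma \ref{lem:lattice}(ii) if $s_i\geq r_i/3$, and it follows from $\mu(\G_i)\geq\sigma/3$ if $s_i<r_i/3$. Summing over $i$ we get $h^0(\F)\leq\frac2\sigma\deg\F$, which contradicts \eqref{eq:many}.

\textbf{Case (II).} Let $P$ be a general member of an elliptic pencil with $P.H=2\phi$. For $j\geq0$, let $\F_j\subset\F(-jP)$ be the subsheaf generated by global sections. Then $\F_0=\F$, and $\F_3=0$ because $a<6\phi$. The quotient $\F/\F_j(jP)$ is globally generated, whence
\[ \deg\F_j+2j\phi\,\rk\F_j\leq\deg\F . \]
The class $c_1(\F_j)$ is nef, so \eqref{eq:hodge} and $H^2\geq\phi^2$ give $P.c_1(\F_j)\leq\frac4\phi\deg\F_j$. For a globally generated bundle on an elliptic curve, $h^0$ is at most the sum of the rank and the degree. Therefore
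\[ h^0(\F(-jP))-h^0(\F(-(j+1)P))\leq h^0(\F_j|_P)\leq\rk\F_j+\frac4\phi\deg\F_j . \]
For $j\geq1$ the right hand side is at most $\frac4\phi\deg\F$. Adding the terms $j=0,1,2$ we obtain
\[ h^0(\F)\leq\rk\F+\frac{12}\phi\deg\F=\rk\F+\frac{51}a\deg\F . \qedhere \]
\end{proof}

\section{Bundles with many sections on the curve}\label{sec:curve}

Let $C\subset S$ be a smooth irreducible curve with $C^2>0$, and let $L=\OO_S(C)$. For a nonzero vector bundle $\E$ on $C$ put
\[ t(\E)=\max\Big\{\frac{h^0(\E')}{\rk\E'} : 0\neq\E'\subset\E\Big\}. \]
We now transfer Proposition \ref{prop:surface} to $C$. Passing to a subsheaf that is extremal for the number of sections is a familiar device; see for instance \cite{pr}.

\begin{prop}\label{prop:curve}
Let $\E$ be a vector bundle on $C$ and put $t=t(\E)$. Let $H$ be a nef $\mathbb Q$-divisor with $H^2>0$. Suppose that $t$ and $a$ satisfy \textup{(I)} or \textup{(II)} of Proposition \ref{prop:surface}, and that $H.L>2a$. Then, with $z=ta/(t-1)$,
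\begin{equation}\label{eq:master}
\mu_{\max}(\E)\geq\frac{t-1}{2t}\Big(L^2-\frac{(H.L-z)^2}{H^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:psi} the number $a$ depends continuously on $H$, so we may assume that $H$ is ample. Choose a subsheaf of $\E$ that computes $t$. By maximality its sections generate a subsheaf of the same rank, and we replace $\E$ by the latter. Thus $\E$ has rank $n$ and is generated by $W=H^0(\E)$, where $\dim W=tn$. Every $\E'\subset\E$ satisfies $h^0(\E')\leq t\rk\E'$.

Define the vector bundle $\N$ on $S$ by
\[ 0\longrightarrow\N\longrightarrow W\otimes\OO_S\longrightarrow\E\longrightarrow0 . \]
Its invariants are
\[ \rk\N=tn,\qquad c_1(\N)=-nL,\qquad 2\ch_2(\N)=n(L^2-2\mu(\E)). \]
Put $\lambda=H.L$ and $b=a/(t-1)$. Then $tb=a+b=z\leq2a<\lambda$.

Given a saturated subsheaf $\N_1\subset\N$, the sheaf $\F=(W\otimes\OO_S)/\N_1$ fits in an exact sequence
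\begin{equation}\label{eq:push}
0\longrightarrow\N/\N_1\longrightarrow\F\longrightarrow\E\longrightarrow0 .
\end{equation}
Hence $W\subset H^0(\F)$, and the torsion subsheaf $\T$ of $\F$ embeds in $\E$. Let $\rho$ be the rank of $\T$ on $C$, so that $c_1(\T).H=\rho\lambda$.

\smallskip
\textbf{Step 1: $\mu_{\max}(\N)\leq-b$.} Let $\N_1$ be the maximal destabilizing subsheaf. Let $\F_1\subset\F$ be the preimage of the part of the Harder--Narasimhan filtration of $\F/\T$ with slopes at least $a$. Put $\F_2=\F/\F_1$ and $r_i=\rk\F_i$. Then $\deg\F_1\geq ar_1+\rho\lambda$.

At the generic point of $C$ the sheaf $\F_1$ is generated by $r_1+\rho$ elements. So its image in $\E$ has rank at most $r_1+\rho$, and $\dim(W\cap H^0(\F_1))\leq t(r_1+\rho)$. The sheaf $\F_2$ is zero or satisfies the hypotheses of Proposition \ref{prop:surface}. Therefore
\[ \rk\N_1=\dim W-r_1-r_2\leq(t-1)r_1+t\rho+\frac{\deg\F_2}b\leq\frac{\deg\F}b=-\frac{\deg\N_1}b . \]

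\smallskip
\textbf{Step 2: $\mu_{\min}(\N)\geq a-\lambda$.} This time let $\G=\N/\N_1$ be the last Harder--Narasimhan factor, of rank $r$, and suppose that $\mu(\G(C))<a$. By \eqref{eq:push}, the torsion free sheaf $\overline\F=\F/\T$ contains $\G$, with quotient $\E/\T$. This quotient is annihilated by the ideal of $C$, so $\overline\F\subset\G(C)$. In particular $\mu_{\max}(\overline\F)<a$. Moreover
\[ \deg\overline\F=\deg\G(C)-\kappa\lambda,\qquad\text{where }\kappa=r-(n-\rho)\geq0 . \]
On the one hand, $h^0(\overline\F)\geq\dim W-h^0(\T)\geq t(n-\rho)=t(r-\kappa)$. On the other hand, Proposition \ref{prop:surface} gives
\[ h^0(\overline\F)\leq r+\frac{\deg\overline\F}b<r+\frac{ra-\kappa\lambda}b\leq t(r-\kappa). \]
This contradiction proves Step 2.

\smallskip
\textbf{Step 3.} Let the Harder--Narasimhan factors of $\N$ have ranks $m_i$ and first Chern classes
\[ -m_i\Big(\frac{x_i}{H^2}H+u_i\Big),\qquad u_i\in H^\perp . \]
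Write $u=L-\frac{\lambda}{H^2}H$. Then $\sum m_i=tn$, $\sum m_ix_i=n\lambda$ and $\sum m_iu_i=nu$. By the first two steps $b\leq x_i\leq\lambda-a$. Expanding $\sum m_i(x_i-b)(\lambda-a-x_i)\geq0$ we find
\[ \sum m_ix_i^2\leq n\big((\lambda-a)^2+ab\big). \]
As $H^\perp$ is negative definite, the Cauchy--Schwarz inequality gives $\sum m_iu_i^2\leq\frac ntu^2$. Bogomolov's inequality \cite[Thm.~3.4.1]{hl}, applied to each factor, now yields
\[ L^2-2\mu(\E)\leq\frac{(\lambda-a)^2+ab}{H^2}+\frac1t\Big(L^2-\frac{\lambda^2}{H^2}\Big). \]
Since $(\lambda-a)^2+ab-\lambda^2/t=\frac{t-1}t(\lambda-z)^2$, this is \eqref{eq:master}.
\end{proof}

For the rest of the section we write $\phi=\phi(L)$ and $\psi=\psi(L)$. We fix an elliptic pencil $|2E|$ with $E.L=\phi$. Only bundles of small slope need to be considered, by the next lemma.

\begin{lemma}\label{lem:twist}
If $\Cliff_nC<2\phi-2$, then there is a semistable bundle $\E$ of rank $n$ on $C$ with $\mu(\E)<4\phi$, $h^0(\E)\geq2n$ and $\gamma(\E)\leq\Cliff_nC$.
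\end{lemma}

\begin{proof}
Let $\E$ compute $\Cliff_nC$, and suppose that $\mu(\E)\geq4\phi$. The line bundle $A=\OO_C(2E)$ has degree $2\phi$ and is generated by two sections. By the base-point free pencil trick, $h^0(\E\otimes A^j)$ is a convex function of $j\in\mathbb Z$. So $\gamma(\E\otimes A^j)$ is concave, and it is at most $\gamma(\E)$ either for all $j\leq0$ or for all $j\geq0$.

Replacing $\E$ by $\omega_C\otimes\E^*$ preserves $\gamma$, does not decrease the slope, and exchanges the two alternatives. We may therefore assume the first. Choose $j<0$ such that $\E'=\E\otimes A^j$ has slope in $[2\phi,4\phi)$. Then $2h^0(\E')/n=\mu(\E')+2-\gamma(\E')>4$, so $\E'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Suppose that $\Cliff_nC<\min\{2\phi-2,\psi-120\}$. Since $\Cliff_nC\geq0$ we have $\psi>120$, and so $\sqrt{L^2}>69$ by Lemma \ref{lem:psi}. Hence
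\begin{equation}\label{eq:large}
L^2>69\phi,\qquad L^2>39\psi .
\end{equation}
These inequalities guarantee the hypothesis $H.L>2a$ in each use of Proposition \ref{prop:curve} below.

Let $\E$ be as in Lemma \ref{lem:twist}, and put $\mu=\mu(\E)=\mu_{\max}(\E)$ and $t=t(\E)\geq2$. For $H=L$, inequality \eqref{eq:master} becomes
\begin{equation}\label{eq:HL}
\mu\geq a-\frac{az}{2L^2}.
\end{equation}
If $t\geq52$ we may take $a=\frac{17}4\phi$. We then get $\mu>\frac{17}4\phi-10\phi^2/L^2>4\phi$, which is false. Thus $t<52$, and
\begin{equation}\label{eq:gamma}
\gamma(\E)\geq\mu-2t+2>\mu-102 .
\end{equation}

\textbf{Case 1: $\psi<2\phi+12$.} Take $a=\min\{t\phi,\psi\}>\psi-12$ in \eqref{eq:HL}. As $z\leq2a$ and $a^2\leq3L^2$, we obtain $\mu\geq a-3>\psi-15$. Then $\gamma(\E)>\psi-117$ by \eqref{eq:gamma}, a contradiction.

\smallskip
\textbf{Case 2: $\psi\geq2\phi+12$.} Put $H=L-4E$. Then $H^2=L^2-8\phi$ and $H.L=H^2+4\phi$, so $H\in\Pos$ by \eqref{eq:large}. By \eqref{eq:hodge} we have $D.H\geq(1-8\phi/L^2)\,D.L$ for every $D\in\Pos$. Hence
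\begin{equation}\label{eq:psiH}
\psi(H)\geq\psi-\frac{8\phi\psi}{L^2}\geq\psi-\frac{4\psi^2}{L^2}\geq\psi-12\geq2\phi .
\end{equation}
In particular $3H^2\geq4\phi^2$, by Lemma \ref{lem:psi}.

We claim that $\phi(H)=\phi$ and that $H$ is nef. We have $E.H=\phi$. Suppose that $E'>0$ is isotropic and $E'.H<\phi$. Then $E.E'>0$, because $E'.L\geq\phi$. By \eqref{eq:hodge} also $E.E'<2\phi^2/H^2\leq\frac32$. So $E.E'=1$, the pair $(1,E+E')$ is admissible, and $\psi(H)<2\phi$. This contradicts \eqref{eq:psiH}, and thus $\phi(H)=\phi$. If $H$ were not nef, there would be a $(-2)$-curve $R$ with $R.H<0$. Then $E.R>0$, as $L$ is nef, and $E+(E.R)R$ would be an effective isotropic class of $H$-degree less than $\phi$. The claim follows.

We can now apply Proposition \ref{prop:curve} to $H$, with $a=\min\{t\phi,\psi(H)\}$. It gives
\begin{equation}\label{eq:H4E}
\mu\geq a-\frac{t-1}{2t}\cdot\frac{(z-4\phi)^2}{H^2}.
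\end{equation}
Note that $a^2\leq3H^2$.

If $a=\psi(H)$, then both $z$ and $4\phi$ lie in $[0,2a]$. So \eqref{eq:H4E} and \eqref{eq:psiH} give $\mu\geq a-6\geq\psi-18$. Then $\gamma(\E)>\psi-120$ by \eqref{eq:gamma}, a contradiction.

If $a=t\phi$, then $z-4\phi=\phi(t-2)^2/(t-1)$ and $H^2\geq t^2\phi^2/3$. Therefore
\[ \mu\geq t\phi-\frac{3(t-2)^4}{2t^3(t-1)}\geq t\phi-(t-2), \]
where we used $(t-2)^3\leq t^2(t-1)$ and $3\leq2t$. Since $\phi\geq3$, we conclude from \eqref{eq:gamma} that
\[ \gamma(\E)\geq\mu-2t+2\geq2\phi-2+(t-2)(\phi-3)\geq2\phi-2 . \]
This last contradiction finishes the proof.
\end{proof}

\section{Restrictions of semistable bundles}\label{sec:restr}

We keep the notation $L=\OO_S(C)$, $\phi=\phi(L)$ and $\psi=\psi(L)$. The bundles that give the upper bound come from $S$. The next proof uses elementary modifications in the same way as the restriction theorems of Bogomolov and Langer; see \cite[\S7.3]{hl} and \cite{lg}.

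\begin{prop}\label{prop:upper}
Let $(r,D)$ be admissible and put $x=D.L/r$. If $x+\frac r2+1\leq g-1$, then $\Cliff_nC\leq x+\frac r2-1$ for some $n\leq r$.
\end{prop}

\begin{proof}
Let $\chi$ be the largest integer such that $(r,2\chi-r,D)$ is allowed. Then $\chi\geq2r$ and
\[ -2\leq D^2-r(2\chi-r)\leq2r-2 . \]
If $(r,D,\chi)$ is not primitive, the middle term is divisible by a square greater than $1$. It is then nonnegative, and so is the corresponding number for the primitive part. In all cases Theorem \ref{thm:yo} applies to the primitive part of $(r,D,\chi)$.

Let $H$ be a general ample $\mathbb Q$-divisor close to $L$, and put $\lambda=H.L$. Taking a direct sum and a double dual, we obtain an $H$-semistable vector bundle $\F$ of rank $r$ with $c_1(\F)=D$ and $\chi(\F)\geq\chi$. By \eqref{eq:rr},
\[ \delta:=\frac{D^2}{2r}-\ch_2(\F)\leq\frac r2+1-\frac1r . \]
As $0<x<L^2$, we have $0<\mu(\F)<\lambda$ for $H$ close to $L$. Thus $H^2(\F)=H^0(\F(-C))=0$, and $h^0(\F|_C)\geq2r$.

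Let $\mathcal Q$ be a quotient bundle of $\F|_C$ of rank $q$, and let $\F_1=\ker(\F\to\mathcal Q)$. Since $\F(-C)\subset\F_1\subset\F$, the Harder--Narasimhan factors of $\F_1$ have slopes $\mu(\F)-x_i$ with $0\leq x_i\leq\lambda$. If $m_i$ are their ranks, then $\sum m_ix_i=q\lambda$. We bound the degree two part of $\ch(\F_1)e^{-D/r}$ by Bogomolov's inequality and the Hodge index theorem:
\[ -\delta-\deg\mathcal Q+qx+\frac{qL^2}2\leq\sum\frac{m_ix_i^2}{2H^2}\leq\frac{q\lambda^2}{2H^2}. \]
We may assume that $H$ was chosen with $\lambda^2/H^2-L^2\leq2/r^2$. Then $\deg\mathcal Q\geq qx-\frac r2-1$. As $\F|_C$ has slope $x$, it follows that $\mu_{\max}(\F|_C)\leq x+\frac r2+1$.

At least one Harder--Narasimhan factor $\E$ of $\F|_C$ satisfies $h^0(\E)\geq2\rk\E$. Its slope is at most $x+\frac r2+1\leq g-1$, and $\gamma(\E)\leq\mu(\E)-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
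An elliptic pencil cuts out a pencil of degree $2\phi$ on $C$, so $\Cliff C\leq2\phi-2$. We may therefore assume that $\psi<2\phi$. Put $\ell=\sqrt{L^2}$. By Lemma \ref{lem:psi},
\[ \phi\leq\ell,\qquad\sqrt2\,\ell\leq\psi<2\phi . \]
Enlarging $c$, we may also assume that $\ell$ is larger than any given constant. Let $r_0=\lceil\sqrt\ell\,\rceil$. Since $g-1=\ell^2/2$, it is enough by Proposition \ref{prop:upper} to find an admissible pair with
\[ r\leq r_0,\qquad D.L/r\leq\psi+O(\sqrt\ell), \]
where the implied constant is absolute.

If $\psi$ is attained by a pair with $r\leq r_0$, we are done. Otherwise it is the infimum over the pairs with $r>r_0$, and the Hodge index theorem gives
\[ \psi\geq\ell\sqrt{3-2/r_0^2}\geq\sqrt3\,\ell-2 . \]
Consider the Euclidean norm $\|\xi\|^2=2(\xi.L)^2/\ell^2-\xi^2$ on $\Num(S)_{\mathbb R}$. The lattice $\Num(S)$ has covolume $1$, being unimodular. A nonzero lattice vector has $\|\xi\|^2\geq|\xi^2|\geq2$ if $\xi^2\neq0$, and $\|\xi\|^2\geq2\phi^2/\ell^2>1$ if $\xi^2=0$. By Minkowski's second theorem, the covering radius is bounded by an absolute constant $c_0$.

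Choose $D\in\Num(S)$ at distance at most $c_0$ from $(\sqrt3\,r_0+2c_0)L/\ell$. Then $D\in\Pos$ and
\[ D^2\geq(\sqrt3\,r_0+c_0)^2-c_0^2\geq3r_0^2, \]
so $(r_0,D)$ is admissible. Finally
\[ \frac{D.L}{r_0}\leq\sqrt3\,\ell+3c_0\sqrt\ell\leq\psi+2+3c_0\sqrt\ell . \qedhere \]
\end{proof}

\section{Multiples of a Fano polarization}\label{sec:fano}

A \emph{Fano polarization} is an ample class $\Delta$ such that $3\Delta=E_1+\dots+E_{10}$ in $\Num(S)$, where $E_i^2=0$ and $E_i.E_j=1$ for $i\neq j$. Thus $\Delta^2=10$. Every unnodal Enriques surface has one \cite{cd}. The Pl\"ucker class of a general Reye congruence is a Fano polarization that is nodal in our sense \cite{dr}. The limits announced in the introduction follow from Corollary \ref{cor:asym} and the next computation.

\begin{prop}
Let $\Delta$ be a Fano polarization on $S$. Then $\phi(\Delta)=3$. If $S$ is unnodal, then $\psi(\Delta)=\sqrt{30}$. If the class $\Delta$ is nodal, then $\psi(\Delta)=5$.
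\end{prop}

\begin{proof}
For $D\in\Num(S)$ put $y=D.\Delta$ and $a_i=D.E_i$, so that $\sum a_i=3y$. Inverting the Gram matrix of the $E_i$ gives $D^2=y^2-\sum a_i^2$. Hence
\[ e(D):=y^2-10D^2=\sum_{i<j}(a_i-a_j)^2, \]
and this integer is either $0$ or at least $9$. For $D>0$ isotropic we get $y\geq3$. As $E_i.\Delta=3$, we have $\phi(\Delta)=3$.

Suppose that $S$ is unnodal. By Lemma \ref{lem:psi} we must show that $y^2\geq30r^2$ for every admissible pair $(r,D)$. This is clear if $D^2\geq3r^2$. If $D^2=3r^2-1$, then $y^2=30r^2-10+e(D)$. The values $e(D)=0$ and $e(D)=9$ would give $y^2\equiv2\pmod3$. So $e(D)\geq10$, as required.

Suppose that $\Delta$ is nodal. Then $(2,\Delta)$ is admissible, so $\psi(\Delta)\leq5$. The opposite inequality is the last one in Lemma \ref{lem:psi}.
\end{proof}

\end{document}
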